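\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2.5cm,right=2.5cm,top=2cm,bottom=2cm]{geometry}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\begin{document}

\title[Positive absolutely Ces\`aro bounded operators]
{A short proof of self-improvement for positive absolutely Ces\`aro bounded operators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Abbar, Arnold and Coine proved that a positive absolutely Ces\`aro bounded
operator on $L^p(\Omega)$, $1<p<\infty$, is $p$-absolutely Ces\`aro bounded.
We give a short, self-contained proof based on Markov's inequality and
H\"older's inequality for finite sums. It yields their quantitative estimate
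in the explicit form $C_{p,\mathrm{ac}}\leq 2\cdot 8^p\,C_{1,\mathrm{ac}}^{2p}$.
An example shows that the exponent $2p$ cannot be lowered.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a bounded linear operator on a nonzero real or complex Banach
space, and let $p>0$. One calls $T$ \textit{$p$-absolutely Ces\`aro bounded}
($p$-ACB) when the quantity
\[
C_{p,\mathrm{ac}}(T):=\sup_{\|x\|=1}\ \sup_{m\geq1}\
\frac1m\sum_{n=0}^{m-1}\|T^nx\|^p
\]
is finite, and one writes ACB for $1$-ACB. The choice $m=1$ shows that
$C_{p,\mathrm{ac}}(T)\geq1$.

The ACB condition is due to Luo and Hou \cite{LH}. Berm\'udez, Bonilla,
M\"uller and Peris \cite{BBMP} studied its effect on the growth of
$\|T^n\|$, and Cohen, Cuny, Eisner and Lin \cite{CCEL} treated general
exponents. For $p>1$, Jensen's inequality shows that $p$-ACB implies ACB.
The converse holds on Hilbert spaces with $p=2$ \cite[Theorem~4.4]{CCEL},
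but fails on $L^p$ for $p>2$ \cite[Proposition~2.8]{Cuny}. Abbar, Arnold
and Coine \cite[Theorem~2.1]{AAC} proved that it holds for \emph{positive}
operators on $L^p$, for all $1<p<\infty$. The purpose of this note is to
give a simpler proof of their theorem.

The proof in \cite{AAC}, like the Hilbert space proof in \cite{CCEL}, starts
from the normalized vectors $T^kf/(\|T^kf\|+\varepsilon)$. It forms their
pointwise $\ell^p$-sum $y$, bounds each $T^jy$ from below by Krivine's
inequality, and recombines the resulting array by Minkowski's inequality.
This produces variable coefficients, which are sums of reciprocals of orbit
norms. They are estimated on a suitable range by the Cauchy--Schwarz
inequality, and the proof ends by letting $\varepsilon\to0$ and summing over
blocks of ratio about $3/2$. Arnold \cite[Theorem~6.2]{Arnold} extended the
qualitative statement to individually eventually positive operators. His
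proof also uses normalized vectors and sums of reciprocals, together with an
eventual domination lemma and the uniform boundedness principle.

We keep from \cite{AAC} the idea of estimating a block of the orbit by a
Ces\`aro sum of an auxiliary function $y$, and make two changes. First, we
normalize nothing. We build $y$ from the set $A$ of times at which the orbit
is small, and each time in the block is then counted exactly $|A|$ times, so
there are no coefficients to estimate. Second, we work with linear
combinations of the orbit and pass to the $\ell^p$-sum only once, at the end.
This makes both Krivine's and Minkowski's inequalities unnecessary. The core
of the proof becomes the single line \eqref{eq:key}.

Both devices have been used before. The duality argument is the one in
Vogt's proof \cite{Vogt} of Weis's stability theorem for positive semigroups,
where a fixed time interval plays the role of $A$. The estimate it gives is
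an instance of Weis's convolution inequality \cite{Weis}; see \cite{AC} for
related estimates for Ces\`aro bounded semigroups. Sets of times at which an
orbit is small, double counting and dyadic blocks are used by Li and Li
\cite[Section~3]{LL} for mean-L-stable operators on Hilbert spaces and Banach
lattices. Our contribution is to combine these devices into a direct proof.
None of the results just cited is used in it.

Section~\ref{sec:proof} contains the proof. Section~\ref{sec:example}, which
is independent of it, shows that the constant obtained has the right order.

\section{Self-improvement for positive operators on
\texorpdfstring{$L^p(\Omega)$}{Lp(Omega)}}\label{sec:proof}

In what follows, $(\Omega,\mathcal F,\mu)$ is an arbitrary measure space,
$1<p<\infty$, and $q=p/(p-1)$. We write $\|\cdot\|$ for the norm of
$L^p(\Omega)$, and inequalities between functions hold almost everywhere.
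Here is \cite[Theorem~2.1]{AAC}, with an explicit constant.

\begin{thm}\label{thm:main}
Every positive ACB operator $T$ on $L^p(\Omega)$ is $p$-ACB, and
\[
C_{p,\mathrm{ac}}(T)\leq 2\cdot 8^p\,C_{1,\mathrm{ac}}(T)^{2p}.
\]
\end{thm}

We use the equality case of H\"older's inequality in the following form;
compare \cite[Lemma~1]{Vogt}.

\begin{lemma}\label{lem:dual}
Let $u,g_1,\dots,g_N\in L^p(\Omega)$ be nonnegative. If $\sum_i c_ig_i\leq u$
for all scalars $c_i\geq0$ with $\sum_i c_i^q\leq1$, then
$\sum_i\|g_i\|^p\leq\|u\|^p$.
\end{lemma}

\begin{proof}
Outside one null set, the hypothesis holds for all rational choices of
$(c_i)$ at once. The pointwise supremum over these choices gives
$(\sum_i g_i^p)^{1/p}\leq u$. Raise to the power $p$ and integrate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $K=C_{1,\mathrm{ac}}(T)$. As $|T^nf|\leq T^n|f|$, it is enough to
consider $f\geq0$ with $\|f\|=1$. Fix $N\geq1$ and put
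\[
A:=\{0\leq k<N:\ \|T^kf\|\leq2K\},
\qquad
y:=\Big(\sum_{k\in A}(T^kf)^p\Big)^{1/p}.
\]
Then $\|y\|^p\leq(2K)^pN$. Since $\sum_{k<N}\|T^kf\|\leq KN$, Markov's
inequality gives $|A|\geq N/2$.

Let $(c_n)_{n\geq0}$ be nonnegative scalars that vanish outside $[N,2N)$ and
satisfy $\sum_n c_n^q\leq1$. For each $k\in A$, the integers $j+k$ with
$0\leq j<2N$ cover $[N,2N)$. Therefore
\begin{equation}\label{eq:key}
|A|\sum_{n=N}^{2N-1}c_nT^nf
=\sum_{j=0}^{2N-1}T^j\Big(\sum_{k\in A}c_{j+k}T^kf\Big)
\leq\sum_{j=0}^{2N-1}T^jy,
\end{equation}
because the inner sum is at most $y$ by H\"older's inequality and $T^j$ is
positive. The right-hand side does not depend on $(c_n)$ and has norm at most
$2NK\|y\|$. By Lemma~\ref{lem:dual},
\begin{equation}\label{eq:block}
\sum_{n=N}^{2N-1}\|T^nf\|^p
\leq\Big(\frac{2NK}{|A|}\Big)^p\|y\|^p
\leq(8K^2)^pN.
\end{equation}

Given $m\geq1$, add these estimates over those $N\in\{1,2,4,\dots\}$ that are
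less than $m$. The blocks $[N,2N)$ cover $[1,m)$ and have total length at
most $2m-1$. As $K\geq1$,
\[
\sum_{n=0}^{m-1}\|T^nf\|^p\leq1+(2m-1)(8K^2)^p\leq2m\,(8K^2)^p.
\qedhere
\]
\end{proof}

\begin{remark}
The proof also applies to a single orbit. Suppose only that $T$ is positive
and Ces\`aro bounded, that is,
$M:=\sup_{m\geq1}\|\frac1m\sum_{n<m}T^n\|<\infty$. Let $f\geq0$ and $R>0$ be
such that, for every $N\geq1$, at least half of the integers $0\leq k<N$
satisfy $\|T^kf\|\leq R$. Define $A$ with $R$ in place of $2K$. The bound in
\eqref{eq:block} becomes $(4MR)^pN$, and $\|f\|\leq R$, so
\[
\sup_{m\geq1}\frac1m\sum_{n=0}^{m-1}\|T^nf\|^p\leq2\,(4MR)^p.
\]
\end{remark}

\section{Weighted shifts and the exponent \texorpdfstring{$2p$}{2p}}
\label{sec:example}

The proof uses the ACB hypothesis twice, once for $f$ and once for $y$, and
each use costs a factor $K^p$. The next example shows that both factors are
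needed. It is obtained by adding one coordinate to a finite section of the
weighted shift of \cite[Theorem~2.1]{BBMP}, which is also studied in
\cite[Section~3]{AAC} and \cite[Section~3]{Arnold}.

\begin{example}\label{ex:sharp}
For every $L>1$, there is a positive operator $T$ on a finite-dimensional
$\ell^p$-space such that
\[
C_{1,\mathrm{ac}}(T)\leq(q+2)L
\qquad\text{and}\qquad
C_{p,\mathrm{ac}}(T)\geq\tfrac12L^{2p}.
\]
In particular, no exponent smaller than $2p$ works in
Theorem~\ref{thm:main}, whatever constant depending on $p$ is placed in front.
\end{example}

\begin{proof}
Let $\beta=1-L^{-p}$ and $\sigma_i=\frac1i\sum_{l=1}^i(i/l)^\beta$.
Comparison with $\int_0^1t^{-\beta}\,dt=L^p$ shows that $\sigma_i\leq L^p$
and $\sigma_i\to L^p$. Fix $d$ with $\frac d{d+1}\sigma_d\geq\frac12L^p$, and
define $B$ on $\ell^p_d$ by
\[
Be_1=0,\qquad
Be_i=\Big(\frac i{i-1}\Big)^{\beta/p}e_{i-1}\quad(2\leq i\leq d).
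\]
The norm $\|B^ne_i\|$ equals $(i/(i-n))^{\beta/p}$ for $n<i$, and vanishes
for $n\geq i$. Since it increases for $n<i$, the averages of $\|B^ne_i\|$ and
of $\|B^ne_i\|^p$ over $0\leq n<m$ are largest when $m=i$. Also,
$\|B^nx\|^p=\sum_i|x_i|^p\|B^ne_i\|^p$. Hence $C_{p,\mathrm{ac}}(B)\leq L^p$,
and so $C_{1,\mathrm{ac}}(B)\leq L$ by Jensen's inequality. For the vector
$e_d$ we have a bound independent of $L$:
\[
\frac1m\sum_{n=0}^{m-1}\|B^ne_d\|
\leq\frac1d\sum_{l=1}^d\Big(\frac dl\Big)^{\beta/p}
\leq\int_0^1t^{-1/p}\,dt=q
\qquad(m\geq1).
\]

Write the elements of $\ell^p_{d+1}$ as pairs $(t,x)$, with $t$ a scalar and
$x\in\ell^p_d$, and set $T(t,x)=(0,Bx+Lte_d)$. This operator is positive, and
\[
T^n(t,x)=(0,\,B^nx+LtB^{n-1}e_d)\qquad(n\geq1).
\]
The two bounds above give $C_{1,\mathrm{ac}}(T)\leq1+L+qL\leq(q+2)L$. The
orbit of $(1,0)$ gives
\[
C_{p,\mathrm{ac}}(T)
\geq\frac{L^p}{d+1}\sum_{n=0}^{d-1}\|B^ne_d\|^p
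=L^p\,\frac d{d+1}\,\sigma_d
\geq\tfrac12L^{2p}.
\qedhere
\]
\end{proof}

\end{document}
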